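\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{itheorem}{Theorem}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\MaxMin}{\textsc{Max-Min BCP}}
\newcommand{\MinMax}{\textsc{Min-Max BCP}}
\newcommand{\COC}{\textsc{Component Order Connectivity}}

\begin{document}

\title{Balanced Connected Partitions: Beyond Factor Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
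\maketitle

\begin{abstract}
We study how to divide a vertex-weighted graph into $k$ connected parts of similar weight. The two standard objectives are to maximize the lightest part and to minimize the heaviest one. When $k$ is part of the input, the best approximation ratio known for either objective on general graphs is $3$, due to Casel, Friedrich, Issac, Niklanovits and Zeif.

We give polynomial-time $2$-approximation algorithms for both objectives. They come from a structural result: one can efficiently find either $k$ disjoint connected sets of weight at least $1$, or a separator showing that there are no $k$ disjoint connected sets of weight at least $2$. The same method gives a kernel with at most $2kW$ vertices for the problem of deleting $k$ vertices so that every component has at most $W$ vertices. It runs in time polynomial in the whole input, which answers a question left open by earlier work, where this kernel size required exponential time on general graphs.
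\end{abstract}

\section{Introduction}

The \emph{balanced connected partition} problem (BCP) asks how to cut a connected vertex-weighted graph into $k$ connected parts whose weights are as even as possible. In \MaxMin{} the lightest part should be as heavy as possible, and in \MinMax{} the heaviest part should be as light as possible. In fair division on graphs~\cite{Bouveret,XQH}, the two optimal values are the maximin shares of an additive agent for goods and for chores, respectively. Both problems can be solved in polynomial time on trees~\cite{PS,BSP} and are NP-hard in general~\cite{DF}. Casel, Friedrich, Issac, Niklanovits and Zeif~\cite{Casel21} obtained the first approximation ratio independent of $k$, namely $3$ for both objectives. To our knowledge, this ratio has not been improved.

The same constant appears in a related deletion problem. In \COC{}, the goal is to delete at most $k$ vertices so that every remaining component has at most $W$ vertices. The case $W=1$ is \textsc{Vertex Cover}, which has a kernel with $2k$ vertices by the theorem of Nemhauser and Trotter~\cite{NT}. Kumar and Lokshtanov~\cite{KL} extended this bound to $2kW$, but their algorithm takes time exponential in $W$. In polynomial time, the best known bound is $3kW$~\cite{Casel21}. Casel, Friedrich, Niklanovits, Simonov and Zeif~\cite{Casel24} later reached $2kW$ in polynomial time on claw-free graphs, leaving the general case open.

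\subsection{Our Contributions}

We lower the constant from $3$ to $2$ in all three problems, on all graphs.

\begin{itheorem}[Informal version of Theorems~\ref{thm:maxmin} and~\ref{thm:minmax}]
\MaxMin{} and \MinMax{} have polynomial-time $2$-approximation algorithms, for arbitrary vertex weights and with $k$ part of the input.
\end{itheorem}

\begin{itheorem}[Informal version of Theorem~\ref{thm:kernel}]
\COC{} has a kernel with at most $2kW$ vertices that can be computed in polynomial time, with $W$ part of the input.
\end{itheorem}

Our separators resemble, and are named after, the \emph{bad sets} of Bousquet, Connor, Totschnig and Zeitoun~\cite{BCTZ}, who study envy-freeness up to one outer good. They call a vertex set $X$ bad if one cannot match all but one of the components of $G\setminus X$ to distinct neighbors in $X$. A bad set yields a negative instance. Conversely, the matching of a set that is not bad tells how to build the bundles, and Hall's theorem turns the absence of a matching into a counting condition. For common binary valuations on trees, they show that bad sets determine exactly the numbers of agents for which fairness can be guaranteed.

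We work on weighted graphs, with fractional matchings and a weighted counting condition. Define
\[
\beta(X):=|X|+\sum_{C}\left\lfloor \frac{w(C)}{2}\right\rfloor ,
\]
where $C$ ranges over the components of $G\setminus X$. A set with $\beta(X)<k$ rules out $k$ disjoint connected sets of weight at least $2$. Our structural result is an approximate converse.

\begin{itheorem}[Informal version of Theorem~\ref{thm:bad}]
In polynomial time, one can find either $k$ disjoint connected sets of weight at least $1$, or a set $X$ with $\beta(X)<k$.
\end{itheorem}

A small example shows what stands in the way. A triangle whose vertices have weight $0.99$ has total weight almost $3$. It does not contain two disjoint connected sets of weight at least $1$, and no vertex separates it into components of weight less than $1$. So an argument that only knows about single parts and light components is stuck at factor $3$. However, the triangle can give any one of its vertices to a neighbor and still keep a set of weight at least $1$. We define a class of subgraphs with this behavior, called \emph{cells}, which play the role of the blossoms in Edmonds' matching algorithm~\cite{Edmonds}. We then match cells, rather than light components, to the vertices of the separator.

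\subsection{Related Work}

Ratios below $2$ are known for BCP with few parts. Chleb\'ikov\'a~\cite{Chlebikova} gave a $4/3$-approximation for \MaxMin{} with $k=2$. For $k=3$, Chen et al.~\cite{Chen22} obtained $5/3$ for \MaxMin{} and $3/2$ for \MinMax{}. For unit weights, Chen et al.~\cite{Chen21} approximate \MinMax{} within $k/2$ for every fixed $k\geq 3$. Bornd\"orfer et al.~\cite{Borndorfer} obtained ratio $2$ for both objectives and all $k$ on claw-free graphs.

For \COC{}, Xiao~\cite{Xiao} gave a polynomial-time kernel with $9kW$ vertices before the bound $3kW$ of~\cite{Casel21}. On general graphs, the algorithm of~\cite{Casel24} reaches $2kW$ in time that is fixed-parameter tractable in the maximum number of disjoint connected sets of size $W+1$.

The closest earlier tool is the balanced crown decomposition of~\cite{Casel21}. It consists of a separator, light components distributed among the separator vertices by a flow, and a remainder partitioned into connected sets whose weights are within a factor $3$ of each other. Our decomposition in Section~\ref{sec:crown} has the same shape, and our applications follow the plan of~\cite{Casel21}. The gain comes from the cells, which give better guarantees on the remainder. We round fractional assignments along a forest as in Lenstra, Shmoys and Tardos~\cite{LST} and Bez\'akov\'a and Dani~\cite{BD}. The expression $\beta(X)$ is a weighted analogue of the one in Gallai's min-max formula for disjoint paths between terminals~\cite{Gallai}. Separators also serve as obstructions to connected fair division in the work of Chen and Zwicker~\cite{CZ}.

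\subsection{Paper Outline}

Section~\ref{sec:prelim} fixes the notation and recalls a fact about fractional assignments. Section~\ref{sec:bad} introduces cells and proves the structural theorem. In Section~\ref{sec:crown}, we extract a crown decomposition from the same algorithm. The approximation algorithms and the kernel are derived in Section~\ref{sec:algo}.

\section{Preliminaries}
\label{sec:prelim}

Let $G=(V,E)$ be a graph on $n$ vertices with weights $w:V\to\mathbb{Q}_{\geq 0}$, written in binary. For $A\subseteq V$, let $w(A):=\sum_{v\in A}w(v)$. The set $A$ is \emph{connected} if it is non-empty and $G[A]$ is connected. Two disjoint sets are \emph{adjacent} if an edge joins them. We identify a component with its vertex set. A set is \emph{heavy} if it is connected and has weight at least $1$, and a \emph{packing} is a family of pairwise disjoint heavy sets. For another weight function $u$, we speak of \emph{$u$-heavy} sets.

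An instance of \MaxMin{} or \MinMax{} consists of a connected graph with non-negative integer weights and an integer $k\in\{1,\dots,n\}$. A solution is a partition of $V$ into exactly $k$ connected sets.

We will use fractional assignments of the following form. Let $J$ be a bipartite graph in which every node $z$ has a rational \emph{capacity}, and in which some nodes are marked. For $f:E(J)\to\mathbb{R}_{\geq 0}$, the \emph{load} $f(z)$ is the sum of $f$ over the edges incident to $z$. We say that $f$ is \emph{feasible} if no load exceeds the corresponding capacity, and the two are equal at every marked node. A node is \emph{slack} if its load is smaller than its capacity, and \emph{tight} otherwise. The \emph{support} of $f$ is the spanning subgraph of $J$ formed by the edges where $f$ is positive. A feasible $f$ is \emph{basic} if its support is a forest in which every tree contains at most one slack node.

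\begin{lemma}
\label{lem:basic}
If a feasible assignment exists, then every rational linear objective is maximized by a basic assignment, and one can be found in polynomial time.
\end{lemma}

\begin{proof}
The feasible assignments form a polytope, and linear programming finds an optimal extreme point $f$. Suppose that the support of $f$ contains a cycle, which is necessarily even, or a path between two slack nodes. Add $\varepsilon$ and $-\varepsilon$ alternately along it. The result is feasible for all small $\varepsilon$ of either sign, so $f$ is not extreme.
\end{proof}

\section{Bad Sets in Weighted Graphs}
\label{sec:bad}

\begin{definition}
A set $X\subseteq V$ is \emph{$k$-bad} if $\beta(X)<k$, where $\beta(X)=|X|+\sum_C\lfloor w(C)/2\rfloor$ and the sum is over the components of $G\setminus X$.
\end{definition}

This section is devoted to the following theorem, which gives for every $k$ either a packing of size $k$ or a $k$-bad set.

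\begin{theorem}
\label{thm:bad}
Given a weighted graph, one can compute in polynomial time a packing $\cP$ and a set $X\subseteq V$ such that $\beta(X)\leq|\cP|$. Moreover, every packing has at most $2|\cP|$ members.
\end{theorem}

\subsection{Upper Bounds from Bad Sets}

\begin{lemma}
\label{lem:obstruction}
If $G$ has a $k$-bad set, then it does not contain $k$ disjoint connected sets of weight at least $2$.
\end{lemma}

\begin{proof}
Let $X$ be $k$-bad, and consider disjoint connected sets of weight at least $2$. At most $|X|$ of them meet $X$. Each of the others lies in a component $C$ of $G\setminus X$, which has room for at most $\lfloor w(C)/2\rfloor$ of them.
\end{proof}

\begin{remark}
\label{rem:tight}
Theorem~\ref{thm:bad} fails if the divisor $2$ in $\beta$ is replaced by any positive $\alpha<2$. Give each vertex of $K_n$ the weight $\omega$, where $\alpha/2<\omega<1$. Packings have at most $n/2$ members. For every $X$, we have $|X|+\lfloor (n-|X|)\omega/\alpha\rfloor\geq n\min(1,\omega/\alpha)-1$, which exceeds $n/2$ for large $n$.
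\end{remark}

\subsection{Cells}

A cell is a connected set $B$ equipped with an integer $r(B)\geq 0$, called its \emph{rank}. Its \emph{surplus} is
\[
\sigma(B):=w(B)-2r(B).
\]
Informally, $B$ provides $r(B)$ heavy sets and can offer its surplus to any neighbor.

\begin{definition}
\emph{Cells} and their ranks are generated by the following rules.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{c1} A single vertex is a cell of rank $0$.
\item\label{c2} If $B_1,B_2$ are disjoint adjacent cells, then $B_1\cup B_2$ is a cell of rank $r(B_1)+r(B_2)$.
\item\label{c3} Let $q\geq 1$, and let $B_0,\dots,B_{2q}$ be pairwise disjoint cells, with indices taken modulo $2q+1$. If for every $i$ the cells $B_i$ and $B_{i+1}$ are adjacent and $\sigma(B_i)+\sigma(B_{i+1})\geq 1$, then $\bigcup_i B_i$ is a cell of rank $q+\sum_i r(B_i)$.
\end{enumerate}
\end{definition}

A cell $B$ is always stored with its construction, which uses fewer than $2|B|$ applications of the rules. By repeated use of~\ref{c2}, any connected union of disjoint cells is a cell, whose rank and surplus are the sums of those of its members.

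\begin{lemma}
\label{lem:cell}
Let $B$ be a cell of rank $r$, let $s\in B$, and let $u:B\to\mathbb{Q}$ satisfy $u\geq w$ at every vertex. One can find in polynomial time one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{oa} $r+1$ disjoint $u$-heavy subsets of $B$;
\item\label{ob} a partition of $B$ into connected sets $R,Q_1,\dots,Q_r$ such that $s\in R$, $u(R)<1$, and $1\leq u(Q_j)<2$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both outcomes provide $r$ disjoint $u$-heavy sets. In outcome~\ref{ob}, we call $R$ the \emph{remainder}, and we have
\begin{equation}
\label{eq:remainder}
u(B)<2r+1\qquad\text{and}\qquad u(R)\geq u(B)-2r\geq\sigma(B).
\end{equation}
We use induction on the construction of $B$.
\smallskip

\noindent\textbf{Case 1.} The cell comes from~\ref{c1}. Then~\ref{oa} holds if $u(s)\geq 1$, and~\ref{ob} holds otherwise.
\smallskip

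\noindent\textbf{Case 2.} The cell comes from~\ref{c2}. By symmetry, assume that $s\in B_2$. Let $s_1s_2$ be an edge with $s_1\in B_1$ and $s_2\in B_2$, and apply the induction hypothesis to $(B_1,s_1,u)$. If the outcome is~\ref{oa}, we add the $r(B_2)$ sets provided by $(B_2,s,u)$ and obtain~\ref{oa} for $B$.

Otherwise, let $R_1$ be the remainder. Define $u'$ on $B_2$ by increasing $u(s_2)$ by $u(R_1)$, and apply the induction hypothesis to $(B_2,s,u')$. If one of the returned sets contains $s_2$, we add $R_1$ to it. This set stays connected, and the $u$-weight of each returned set is now equal to its former $u'$-weight. Together with the $r(B_1)$ sets that partition $B_1\setminus R_1$, this gives for $B$ the same outcome as for $B_2$.
\smallskip

\noindent\textbf{Case 3.} The cell comes from~\ref{c3}. For each $i$, apply the argument of Case~2 to $B_i\cup B_{i+1}$ with the weights $w$. This union has surplus at least $1$, so~\eqref{eq:remainder} excludes outcome~\ref{ob}. We obtain a packing $\cP_i$ of size $r(B_i)+r(B_{i+1})+1$ in $B_i\cup B_{i+1}$. Its members are also $u$-heavy.

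Rotate the indices so that $s\in B_0$, and set $s_0:=s$. For $j\in\{1,\dots,q\}$, choose an edge $s_{2j-1}s_{2j}$ with $s_{2j-1}\in B_{2j-1}$ and $s_{2j}\in B_{2j}$. Apply the induction hypothesis to every $(B_i,s_i,u)$.

Suppose that some $B_i$ has outcome~\ref{oa}. The other $2q$ cells form $q$ pairs of cyclically consecutive cells. The packings of these pairs and the $r(B_i)+1$ sets in $B_i$ make $r+1$ sets in total, which is outcome~\ref{oa} for $B$.

Otherwise, every $B_i$ has a remainder $R_i$. Each set $R_{2j-1}\cup R_{2j}$ is connected and has $u$-weight less than $2$. By~\eqref{eq:remainder}, this weight is at least $\sigma(B_{2j-1})+\sigma(B_{2j})\geq 1$. These $q$ sets, the sets partitioning each $B_i\setminus R_i$, and the remainder $R_0$ give outcome~\ref{ob}.
\smallskip

It remains to bound the running time. The packings $\cP_i$ do not depend on $u$ or $s$, so we compute them once for each application of~\ref{c3}, in bottom-up order. With these packings at hand, a call on a cell makes a single recursive call on each of its constituents. All the weights that occur are sums of input weights over sets of vertices. Hence the total time is polynomial.
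\end{proof}

\begin{corollary}
\label{cor:cell}
Let $B$ be a cell. For every $v\in B$, the set $B\setminus\{v\}$ contains a packing of size $r(B)$. If $\sigma(B)\geq 1$, then $B$ contains a packing of size $r(B)+1$. These packings can be found in polynomial time.
\end{corollary}

\begin{proof}
For the first claim, increase the weight of $v$ by $2r(B)+1$. By~\eqref{eq:remainder}, Lemma~\ref{lem:cell} has outcome~\ref{oa}, and at most one of the returned sets contains $v$. For the second claim, take $u=w$ and use~\eqref{eq:remainder} again.
\end{proof}

\subsection{Packings in the Absence of Bad Sets}
\label{sec:main}

We assume for now that every vertex has weight at most $1$. The other vertices are dealt with at the end of the proof of Theorem~\ref{thm:bad}.

\subsubsection{Overview of the Algorithm}

The algorithm works with a partition of $V$ into \emph{pieces}. Each piece has one of three types:
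\begin{itemize}
\item a \emph{bag}, which is a heavy set;
\item a \emph{hub}, which is a single vertex;
\item a cell $B$ with $0\leq\sigma(B)<1$.
\end{itemize}
Bags and hubs are called \emph{receivers}. Consider the bipartite graph that joins each cell of the partition to all the receivers adjacent to it. A cell $B$ has capacity $\sigma(B)$, a receiver $y$ has capacity $\max(0,2-w(y))$, and the hubs are marked. A feasible assignment for these data is a \emph{sharing}, and the partition is a \emph{configuration} if it admits a sharing. Thus every sharing $f$ satisfies
\begin{equation}
\label{eq:hub}
w(x)+f(x)=2\qquad\text{for every hub }x,
\end{equation}
and each single \emph{share} $f(B,y)$ is less than $1$. Setting all the shares of the bags to zero turns a sharing into another sharing.

The \emph{value} $\val(\cK)$ of a set $\cK$ of pieces is its number of receivers plus the sum of the ranks of its cells. We write $V(\cK)$ for the union of the pieces in $\cK$. The value of a configuration is the value of the set of all its pieces.

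The algorithm runs in phases. A phase starts from a packing $\cP$ of size $t$, which is empty in the first phase. If some uncovered vertex has weight $1$, we add it to $\cP$ and start a new phase. Otherwise, we take the members of $\cP$ as bags and the uncovered vertices as cells. This is a configuration of value $t$. We then modify it by two kinds of steps, both of which preserve the value:
\begin{enumerate}
\item (Merging step) Two adjacent cells are absorbed into a larger cell.
\item (Splitting step) A tight bag is replaced by a hub and some cells.
\end{enumerate}
A step may instead find a packing of size $t+1$. We call this an \emph{augmentation}, and it starts a new phase. Augmentations are obtained from the next lemma, which hands cells to adjacent hubs.

\begin{lemma}
\label{lem:serve}
Consider a configuration of value $t$ and a sharing $f$ whose support is a forest. Let $\cK$ be a set of pieces that meets every tree of the support in a subtree or not at all. Then one can find in polynomial time a packing of size $t-\val(\cK)$ in $V\setminus V(\cK)$. In particular, a packing of size $\val(\cK)+1$ in $V(\cK)$ gives an augmentation.
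\end{lemma}

\begin{proof}
Root every tree at a piece of $\cK$ if it contains one, and arbitrarily otherwise. The children of a piece outside $\cK$ are then outside $\cK$. Let $x\notin\cK$ be a hub. The union of $x$ and its children is a cell. The parent of $x$, if any, gives it a share less than $1$, so by~\eqref{eq:hub} this cell has surplus greater than $1$. By Corollary~\ref{cor:cell}, it contains a packing whose size is one more than the total rank of the children of $x$. Every other cell $B\notin\cK$ contains a packing of size $r(B)$, and every bag outside $\cK$ is heavy. The union of these packings has the required size.
\end{proof}

\subsubsection{Merging Step}

\begin{lemma}
\label{lem:merge}
Given a configuration with two adjacent cells $C$ and $C'$, one can find in polynomial time either an augmentation, or a configuration with the same value, the same bags and fewer pieces.
\end{lemma}

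\begin{proof}
Take a basic sharing and set the shares of the bags to zero. We obtain a sharing $f$ whose support is a forest in which the bags are isolated. There are three cases.
\smallskip

\noindent\textbf{Case 1.} We have $\sigma(C)+\sigma(C')<1$. We replace the two cells by their union, and we add up the shares that they give to each hub.
\smallskip

\noindent\textbf{Case 2.} We have $\sigma(C)+\sigma(C')\geq 1$, and the two cells lie in different trees of the support. By Corollary~\ref{cor:cell}, their union contains a packing of size $r(C)+r(C')+1$. Lemma~\ref{lem:serve} with $\cK=\{C,C'\}$ gives an augmentation.
\smallskip

\noindent\textbf{Case 3.} We have $\sigma(C)+\sigma(C')\geq 1$, and the support contains a path
\[
C=D_0,\ x_1,\ D_1,\ \dots,\ x_q,\ D_q=C',
\]
where the $x_i$ are hubs and the $D_i$ are cells. Let $A_i$ be the cell formed by $x_i$ and all its neighbors in the support other than $D_{i-1}$ and $D_i$. As the support is a forest, the $2q+1$ cells
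\[
D_0,\ A_1,\ D_1,\ \dots,\ A_q,\ D_q
\]
are pairwise disjoint. Cyclically consecutive cells in this list are adjacent in $G$. By~\eqref{eq:hub},
\[
\sigma(D_{i-1})+\sigma(A_i)+\sigma(D_i)\geq 2 .
\]
Since $\sigma(D_{i-1})$ and $\sigma(D_i)$ are both less than $1$, each of them has sum greater than $1$ with $\sigma(A_i)$. We also have $\sigma(D_q)+\sigma(D_0)\geq 1$ by assumption. So rule~\ref{c3} applies and gives a cell $B^*$.

Let $\cK$ consist of $x_1,\dots,x_q$ and all their neighbors in the support. It is a subtree of the support, with $V(\cK)=B^*$ and $\val(\cK)=r(B^*)$. If $\sigma(B^*)\geq 1$, then Corollary~\ref{cor:cell} and Lemma~\ref{lem:serve} give an augmentation. Otherwise, we replace the pieces of $\cK$ by the single cell $B^*$, which preserves the value. With $B$ ranging over the cells of $\cK$ and $x$ over the hubs outside $\cK$, we have
\[
\sigma(B^*)=\sum_{B}\sigma(B)-\sum_{i=1}^q\bigl(2-w(x_i)\bigr)
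=\sum_{B}\Bigl(\sigma(B)-\sum_{i=1}^q f(B,x_i)\Bigr)
\geq\sum_{B}\sum_{x}f(B,x).
\]
Thus $\sigma(B^*)\geq 0$, and $B^*$ can take over all the shares that the cells of $\cK$ gave to the remaining hubs. The new partition is therefore a configuration.
\end{proof}

\subsubsection{Splitting Step}

\begin{lemma}
\label{lem:split}
Given a configuration and a basic sharing $f$ in which a bag $P$ is tight, one can find in polynomial time either an augmentation, or a configuration with the same value and one bag fewer.
\end{lemma}

\begin{proof}
Let $\cK$ consist of $P$ and its neighbors in the support. We build a tree $T$ from a spanning tree of $G[P]$, by attaching each cell of $\cK$ as a leaf to a vertex of $P$ adjacent to it. Give each vertex $v\in P$ the mass $w(v)$, and each attached cell $B$ the mass $\sigma(B)$. Every subtree of $T$ corresponds to a cell whose surplus is the mass of the subtree. Since $P$ is tight, the total mass is at least $w(P)+f(P)\geq 2$.

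Suppose that deleting some edge of $T$ leaves two subtrees of mass at least $1$. Applying Corollary~\ref{cor:cell} to both gives a packing of size $\val(\cK)+1$ in $V(\cK)$, and hence an augmentation by Lemma~\ref{lem:serve}.

Otherwise, exactly one side of each edge has mass less than $1$. Orient each edge away from that side, and let $x$ be a sink. An attached cell has mass less than $1$, so it is not a sink. Thus $x\in P$, and every component of $T\setminus\{x\}$ has mass less than $1$. We replace the pieces of $\cK$ by the hub $x$ and the cells corresponding to these components. The value does not change.

It remains to find a sharing. We give nothing to the bags, and each new cell takes over the shares that its members gave to the old hubs. The surplus of the new cells that is still unused then adds up to at least
\[
w(P\setminus\{x\})+f(P)\geq 2-w(x).
\]
All the new cells are adjacent to $x$, so they can give it exactly $2-w(x)$.
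\end{proof}

\subsubsection{Finding the Bad Set}

For a sharing $f$, let
\[
\Phi(f):=2\sum_{B:\,r(B)=0}f(B)+\sum_{B:\,r(B)\geq 1}f(B),
\]
where $B$ ranges over the cells of the configuration. The priority given to rank $0$ is only needed in Section~\ref{sec:crown}. A configuration with a sharing $f$ is \emph{final} if:
\begin{enumerate}[label=(F\arabic*)]
\item\label{f1} no two of its cells are adjacent;
\item\label{f2} $f$ is basic and maximizes $\Phi$, and every bag is slack;
\item\label{f3} each of its cells $B$ comes with a partition into $r(B)+1$ connected sets of weight less than $2$.
\end{enumerate}

\begin{lemma}
\label{lem:final}
One can compute in polynomial time a packing $\cP$ and a final configuration of value~$|\cP|$.
\end{lemma}

\begin{proof}
Within a phase, we repeat the following. If two cells are adjacent, we apply Lemma~\ref{lem:merge}. If not, we compute a basic sharing maximizing $\Phi$, and we apply Lemma~\ref{lem:split} if some bag is tight. When neither step applies, \ref{f1} and~\ref{f2} hold. We then apply Lemma~\ref{lem:cell} with $u=w$ to each cell $B$. Outcome~\ref{oa} gives an augmentation, by Lemma~\ref{lem:serve} with $\cK=\{B\}$. If every cell has outcome~\ref{ob}, then~\ref{f3} holds, and we return the configuration together with the packing that started the phase.

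There are at most $n+1$ phases. Each of them has at most $n$ splitting steps, since the number of bags decreases at each of these steps and never increases. There are at most $n$ consecutive merging steps, since each one decreases the number of pieces.
\end{proof}

From now on, we fix this final configuration and its sharing $f$. Let $\cK$ be a union of trees of the support. The cells of $\cK$ and the receivers of $\cK$ have the same total load. Therefore
\begin{equation}
\label{eq:weight}
w(V(\cK))=\sum_{\text{receivers }y\in\cK}\bigl(w(y)+f(y)\bigr)+2\sum_{\text{cells }B\in\cK}r(B)+\Delta(\cK),
\end{equation}
where $\Delta(\cK):=\sum_{B\in\cK}(\sigma(B)-f(B))\geq 0$ is the unused surplus of the cells of $\cK$. In the first sum, a hub contributes exactly $2$. A bag contributes between $1$ and $2$, because it is heavy and slack. In particular,
\begin{equation}
\label{eq:upper}
w(V(\cK))\leq 2\val(\cK)+\Delta(\cK).
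\end{equation}

We find the separator by the alternating path argument used to prove Hall's theorem. Form a directed graph on the pieces, with an arc from each cell to each adjacent receiver, and an arc from a receiver $y$ to a cell $B$ whenever $f(B,y)>0$.

\begin{lemma}
\label{lem:hall}
Let $\cS$ be a set of slack cells. Let $\cZ$ and $H$ be the sets of cells and of receivers that are reachable from $\cS$, so that $\cS\subseteq\cZ$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H$ contains only hubs, every cell of $\cZ$ is a component of $G\setminus H$, and $\cZ\cup H$ is a union of trees of the support;
\item if all the cells of $\cS$ have rank $0$, then so do all the cells of $\cZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a directed path starting in $\cS$. Increase the shares by a small $\varepsilon>0$ on its arcs from cells to receivers, and decrease them by $\varepsilon$ on its other arcs. Only the loads of the two ends change. If the path ends at a bag, then both ends are slack, so we get a sharing with a larger value of $\Phi$. If it starts at a cell of rank $0$ and ends at a cell of positive rank, we get a sharing for which $\Phi$ has increased by $2\varepsilon-\varepsilon$. Both contradict~\ref{f2}. This proves~(ii) and shows that $H$ contains no bag.

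A cell of $\cZ$ is adjacent to no other cell by~\ref{f1}, and all the receivers adjacent to it belong to $H$. So it is a component of $G\setminus H$. Finally, every edge of the support gives arcs in both directions, so $\cZ\cup H$ is a union of trees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bad}]
Assume first that all weights are at most $1$. Apply Lemma~\ref{lem:hall} to the set of all slack cells, and let $\cU$ be the set of pieces outside $\cZ\cup H$. Then $\Delta(\cU)=0$, so $w(V(\cU))\leq 2\val(\cU)$ by~\eqref{eq:upper}. Each component of $G\setminus H$ is either contained in $V(\cU)$ or is a cell $B\in\cZ$, and in the latter case $w(B)<2r(B)+1$. Hence
\[
\beta(H)\leq|H|+\sum_{B\in\cZ}r(B)+\val(\cU)=|\cP|,
\]
and we return $X:=H$. In any packing, at most $|H|$ members meet $H$, at most $2r(B)$ lie in a given cell $B\in\cZ$, and at most $2\val(\cU)$ lie in $V(\cU)$. So it has at most $2|\cP|$ members.

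In general, let $X_0$ be the set of vertices of weight greater than $1$. We apply the above to $G\setminus X_0$. We then add the vertices of $X_0$ to $X$, and also to $\cP$ as singletons. Both $\beta(X)$ and $|\cP|$ increase by $|X_0|$, and the maximum size of a packing increases by at most $|X_0|$.
\end{proof}

\section{Crowns from Final Configurations}
\label{sec:crown}

For \MinMax{} and for the kernel, we need a separator that cuts off only light components. We obtain it from the same final configuration, by starting the search from the cells of rank $0$.

\begin{theorem}
\label{thm:crown}
Assume that every vertex has weight at most $1$. One can compute in polynomial time a partition of $V$ into possibly empty sets $H,Z,U$, with no edge between $Z$ and $U$, that has the following properties. Here $\cZ$ is the set of components of $G[Z]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{k1} Every $C\in\cZ$ satisfies $0<w(C)<1$. There are numbers $f(C,x)\geq 0$, for adjacent $C\in\cZ$ and $x\in H$, such that $\sum_x f(C,x)\leq w(C)$ for all $C$ and $\sum_C f(C,x)=2-w(x)$ for all $x$.
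\item\label{k2} The set $H\cup Z$ contains a packing of size $|H|$.
\item\label{k3} The vertices of $U$ of positive weight are covered by at most $w(U)$ disjoint connected subsets of $U$, each of weight at most $2$. These subsets can be computed in polynomial time.
\item\label{k4} If $S\subseteq U$ meets every heavy subset of $U$, then $w(U)\leq 2|S|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the final configuration of Lemma~\ref{lem:final}, and apply Lemma~\ref{lem:hall} to the set of slack cells of rank $0$. This gives $\cZ$ and $H$. Let $\cU$ be the set of the other pieces, and set $Z:=V(\cZ)$ and $U:=V(\cU)$. The cells of $\cZ$ are components of $G\setminus H$, so they are the components of $G[Z]$ and have no neighbor in $U$. The set $\cU$ is a union of trees of the support, and all its cells of rank $0$ are tight. Let $b$ and $h$ be the numbers of bags and hubs in $\cU$, and let $\rho$ be the total rank of its cells.
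\smallskip

\noindent\textit{Proof of \ref{k1} and \ref{k2}.}
Each cell of $\cZ$ has rank $0$, so its weight equals its surplus and is less than $1$. This weight is positive, since the cell is slack or gives a positive share. The hubs of $H$ receive shares only from $\cZ$, so the sharing $f$ provides the required numbers. Property~\ref{k2} is Lemma~\ref{lem:serve} with $\cK=\cU$.
\smallskip

\noindent\textit{Proof of \ref{k3}.}
By~\ref{f3}, each cell $B\in\cU$ of positive rank is partitioned into $r(B)+1\leq 2r(B)$ suitable sets. A cell of rank $0$ that is isolated in the support has weight $0$, since it is tight, so it need not be covered.

Consider now a tree of $\cU$ that contains a receiver. By~\ref{f2}, it contains at most one bag. Root it at this bag if there is one, and at a hub otherwise. For each receiver $y$, we form one set from $y$ and those of its children that are leaves and have rank $0$. Such a child is tight and gives its whole weight to $y$. So the set is connected and has weight at most $w(y)+f(y)\leq 2$. Every remaining cell of rank $0$ becomes a set on its own. Each of these cells has a child, which is a hub because it is not the root. Over all trees, there are thus at most $h$ of them.

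The total number of sets is at most $2\rho+(b+h)+h$. By~\eqref{eq:weight}, this is at most $w(U)$.
\smallskip

\noindent\textit{Proof of \ref{k4}.}
Say that a cell of $\cU$ is \emph{hit} if it meets $S$. Let $p$ be the number of hit cells, and let $a$ be the number of hubs of $\cU$ outside $S$. If $B$ is hit and $v\in S\cap B$, then $B\setminus\{v\}$ contains a packing of size $r(B)$ by Corollary~\ref{cor:cell}, so $|S\cap B|\geq r(B)+1$. A cell that is not hit contains no heavy set, so it has rank $0$ and is tight. Since $S$ also meets every bag of $\cU$,
\begin{equation}
\label{eq:hit}
|S|\geq b+(h-a)+(\rho+p)=\val(\cU)+p-a.
\end{equation}

Let $x$ be a hub of $\cU$ outside $S$. Together with its neighbors in the support that are not hit, it forms a connected subset of $U$ that avoids $S$. This set has weight less than $1$. By~\eqref{eq:hub}, the hit cells therefore give $x$ more than $1$ in total. All the unused surplus of $\cU$ also lies in hit cells. As every surplus is less than $1$, we get
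\[
p\geq\sum_{B\text{ hit}}\sigma(B)\geq a+\Delta(\cU).
\]
With~\eqref{eq:hit}, this gives $|S|\geq\val(\cU)+\Delta(\cU)$. Then $w(U)\leq 2|S|$ follows from~\eqref{eq:upper}.
\end{proof}

\section{Algorithmic Consequences}
\label{sec:algo}

\subsection{Maximizing the Lightest Part}

\begin{theorem}
\label{thm:maxmin}
\MaxMin{} has a polynomial-time $2$-approximation algorithm.
\end{theorem}

\begin{proof}
For an integer $L\geq 1$, apply Theorem~\ref{thm:bad} to the weights $2w/L$. Say that $L$ \emph{succeeds} if the returned packing has at least $k$ members. In that case, we keep $k$ of them, and we repeatedly add an uncovered vertex to an adjacent set. Since $G$ is connected, this produces a solution in which every part has weight at least $L/2$. If $L$ fails, then the returned set is $k$-bad, and the optimum is less than $L$ by Lemma~\ref{lem:obstruction}.

We regard $L=0$ as a success, witnessed by any solution. The value $L=2w(V)+1$ fails. A binary search that keeps a success at its lower end and a failure at its upper end finds an integer $L$ such that $L$ succeeds and $L+1$ fails. The optimum is an integer, so it is at most $L$, while our solution has value at least $L/2$.
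\end{proof}

\subsection{Minimizing the Heaviest Part}

\begin{theorem}
\label{thm:minmax}
\MinMax{} has a polynomial-time $2$-approximation algorithm.
\end{theorem}

The theorem follows by binary search from the next lemma.

\begin{lemma}
\label{lem:minmax}
Let $G$ be connected, with $w(V)>0$ and all vertex weights at most $1$. One can compute in polynomial time a partition of $V$ into connected sets of weight at most $2$ that has no more parts than any partition of $V$ into connected sets of weight at most $1$.
\end{lemma}

\begin{proof}
Let $H,Z,U$ and $\cZ$ be given by Theorem~\ref{thm:crown}. Consider the bipartite graph joining each $C\in\cZ$ to its neighbors in $H$, with capacity $w(C)$ at $C$, capacity $1-w(x)$ at $x\in H$, and no marked node. For a feasible assignment $g$, let
\[
|g|:=\sum_{C\in\cZ}g(C)\qquad\text{and}\qquad \cost(g):=\sum_{C\in\cZ}\left(1-\frac{g(C)}{w(C)}\right).
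\]
By Lemma~\ref{lem:basic}, we can compute a basic assignment $g^*$ of minimum cost.
\smallskip

\noindent\textit{Construction of the partition.}
Each $C\in\cZ$ that is isolated in the support of $g^*$ becomes a part. There are at most $\cost(g^*)$ of them. Root each tree of the support that contains a vertex of $H$ at its slack node if it has one, and arbitrarily otherwise. A component $C$ in such a tree is attached to one of its children if it has any, and to its parent otherwise. In the latter case, $C$ is tight and sends its whole weight to its parent. Hence a vertex $x\in H$ receives children of total weight at most $1-w(x)$, and possibly its parent, which has weight less than $1$. With these components, $x$ forms a connected part of weight at most $2$.

We add the sets of Theorem~\ref{thm:crown}\ref{k3} as further parts. The vertices that are still uncovered have weight $0$, and we attach them one at a time to adjacent parts. The resulting number of parts is at most
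\begin{equation}
\label{eq:count}
|H|+\cost(g^*)+w(U).
\end{equation}

\noindent\textit{Comparison with another partition.}
Consider a partition of $V$ into $k$ connected sets of weight at most $1$. Write $k=k_H+k_Z+k_U$, where $k_H$ parts meet $H$, $k_Z$ parts lie in $Z$, and $k_U$ parts lie in $U$.

Let $A$ be a part that meets $H$, and let $D$ be a component of $G[A\cap Z]$. Since $A$ is connected and there is no edge between $Z$ and $U$, the set $D$ has a neighbor $x\in A\cap H$. We let the member of $\cZ$ containing $D$ send $w(D)$ to $x$. Doing this for all $A$ and $D$ defines a feasible assignment $g_0$, because every part has weight at most $1$. A member of $\cZ$ that contains no part sends its whole weight, so $\cost(g_0)\leq k_Z$. The parts that meet $H$ have total weight at most $k_H$, of which at least $w(U)-k_U$ lies in $U$. Thus
\[
w(H)+|g_0|+w(U)-k_U\leq k_H.
\]
The capacity that $g_0$ leaves unused on $H$ is therefore
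\[
\gamma:=|H|-w(H)-|g_0|\geq|H|+w(U)-k_H-k_U.
\]

View assignments as flows from a source to a sink through $\cZ$ and $H$. By Theorem~\ref{thm:crown}\ref{k1}, a maximum flow uses all the capacity on $H$. Starting from $g_0$, we can reach a maximum flow $g_1$ by augmenting paths, and these never decrease the flow on an arc leaving the source. So $g_1(C)\geq g_0(C)$ for every $C$, and $|g_1|=|g_0|+\gamma$. Since $w(C)<1$ for every $C\in\cZ$, we get
\[
\cost(g^*)\leq\cost(g_1)\leq\cost(g_0)-\gamma\leq k-|H|-w(U).
\]
Hence~\eqref{eq:count} is at most $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minmax}]
We may assume that the largest vertex weight $M$ is positive. For an integer $L\geq M$, apply Lemma~\ref{lem:minmax} to the weights $w/L$, and say that $L$ succeeds if at most $k$ parts are returned. If $L$ fails, the optimum is greater than $L$. The optimum is also greater than $M-1$, which we regard as a failure, and $L=w(V)$ succeeds. Binary search finds an integer $L$ such that $L$ succeeds and $L-1$ fails. The optimum is then at least $L$, and we have at most $k$ connected parts of weight at most $2L$. While there are fewer than $k$ parts, we take a part with at least two vertices and split off a leaf of one of its spanning trees.
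\end{proof}

\subsection{A Kernel for Component Order Connectivity}

We treat a weighted version of the problem. An instance $(G,w,W,k)$ has positive integer weights, a positive integer $W$ and an integer $k$. A \emph{separator} is a set $S\subseteq V$ such that every component of $G\setminus S$ has weight at most $W$. The question is whether there is a separator with at most $k$ vertices. Unit weights give \COC{}.

\begin{theorem}
\label{thm:kernel}
Given an instance $(G,w,W,k)$, one can in polynomial time either conclude that it is negative, or compute an equivalent instance $(G[U],w,W,k')$ with $0\leq k'\leq k$ and $|U|\leq w(U)\leq 2k'W$.
\end{theorem}

\begin{proof}
A vertex of weight greater than $W$ belongs to every separator, so we delete it and decrease $k$ by one. After these deletions, let $\lambda:=W+\frac{1}{2n+2}$ and apply Theorem~\ref{thm:crown} to the weights $w/\lambda$. Since $w$ takes integer values, a connected set $A$ is heavy for $w/\lambda$ exactly when $w(A)>W$. So the separators are the sets that meet every heavy set.

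Let $k':=k-|H|$. If $S$ is a separator of $G[U]$, then $S\cup H$ is a separator of $G$, because the components of $G[Z]$ are not heavy and have no neighbor in $U$. Conversely, a separator of $G$ has at least $|H|$ vertices in $H\cup Z$ by~\ref{k2}, and its intersection with $U$ is a separator of $G[U]$. The two instances are therefore equivalent.

Suppose that they are positive, and let $S$ be a separator of $G[U]$ with $|S|\leq k'$. By~\ref{k4},
\[
w(U)\leq 2|S|\lambda<2|S|W+1,
\]
and so $w(U)\leq 2k'W$ by integrality. We can thus reject the instance if $k'<0$ or $w(U)>2k'W$, and return $(G[U],w,W,k')$ otherwise.
\end{proof}

\section{Conclusion and Future Work}

We showed that bad sets account for the existence of disjoint heavy connected sets up to a factor $2$ in weight, and that they can be found efficiently. This gives ratio $2$ for both versions of balanced connected partition, and a polynomial-time extension of the Nemhauser--Trotter kernel bound to every component size.

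The best possible approximation ratios remain unknown. Deciding whether a graph can be partitioned into connected sets of three vertices is NP-complete~\cite{DF}. Unless $\mathrm{P}=\mathrm{NP}$, this excludes ratios below $3/2$ for \MaxMin{} and below $4/3$ for \MinMax{}. By Remark~\ref{rem:tight}, going below $2$ for \MaxMin{} will require a certificate that sees more of a component than its total weight. It would also be interesting to know whether cells lead to smaller kernels when deleting different vertices has different costs.

\end{document}
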